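# A Short Proof of the Statistics of the Generalized Pinwheel Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun associated to every right triangle a class of nonperiodic tilings by similar triangles. He decided when the sizes and orientations of the tiles are finite in number, and found their joint limiting distribution. We give short, self-contained proofs of these results. The limit theorem comes from one telescoping sum of squares, which treats the rational and irrational tilings together and needs no eigenvalues, Fourier series or renewal theorem.

## §1. Introduction

We give a short proof of the main results of Sadun [S] on the generalizations of the Conway–Radin pinwheel tiling [R1]. These tilings arise by cutting a right triangle into five similar triangles of two sizes, and repeatedly cutting the largest pieces. Depending on the angle, the sizes and the orientations may each be finite or infinite in number. Sadun classified the possibilities and showed that, in a large supertile, size and orientation have an explicit limiting distribution. We take this limit theorem (Theorems 7 and 9 of [S]), with the construction and classification beneath it, as the main theorem.

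Sadun proves the limit theorem twice. For finitely many sizes he locates the eigenvalues of a matrix for each Fourier mode. For infinitely many sizes he estimates binomial sums and then bounds the modes separately. Equidistribution of orientations for the pinwheel is due to Radin [R2], and Frettlöh [Fr] extended it to other substitutions using Perron's theorem and Weyl's criterion. Smilansky [Sm] and Smilansky and Solomon [SS] obtain frequencies for general multiscale substitutions from the Tauberian path-counting theorem of [KSS]. The closest general result we know is Rapaport's first-hitting theorem for random walks on $\mathbb R\times O(d)$ [Ra, Proposition 3.3]. Sadun's limit can be deduced from it, but the difficulty then lies in the renewal theorem of [BDGHU], on which it rests.

We use none of these results. Instead of counting the tiles, we count all triangles in the hierarchy, weighted by area. The count for a large triangle is the mean of the counts for its five daughters. The variance about this mean has a telescoping integral, so it tends to zero as the triangle grows. Every limiting count is therefore invariant under the subdivision, and so is a Haar measure. The distribution of the tiles can be read off from this.

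The plan of extracting a limit, proving it invariant and then normalizing it is Feller's [Fe, Chapter XI]. He gets invariance from a lemma of Choquet–Deny type [CD]. We get it directly from the variance identity familiar from martingale theory, and we claim no novelty for that identity. From analysis we need only the uniqueness of Haar measure and the basic facts about weak convergence of measures.

In §2 we construct and classify the tilings, streamlining Sadun's arguments. In §3 we give a quick proof that the tiles of $Til(1/2)$ meet in infinitely many ways. The limit theorem is proved in §4, which depends only on §2. In §5 we prove nonperiodicity for the one angle that the classification leaves open. We do not revisit the remaining eigenvalues computed in [S], the finiteness of the local patterns in $Til(2)$ and $Til(1/3)$, or matching rules.

## §2. Definitions and constructions

Fix $0<\theta<\pi/2$ and put $a=\sin\theta$, $b=\cos\theta$. Let $T$ be the triangle with marked vertices $O=(0,0)$, $Q=(b,0)$, $C=(b,a)$. We call $OQ$ the *long leg*, whatever its length. Let $D$ be the foot of the altitude from $Q$, and let $M,E,F$ be the midpoints of $OQ,OD,QD$. The five *daughters* of $T$ are, in order,
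$$OEM,\quad MFQ,\quad MFD,\quad DEM,\quad QDC .$$
Each is similar to $OQC$, with the vertices corresponding as listed. Put
$$\alpha=\ln(1/a),\qquad \beta=\ln(2/b),\qquad \mu=\max(\alpha,\beta),\qquad z=\alpha/\beta .$$

A translate of $e^{-s}gT$, with $g\in O(2)$, has *size* $s$, *orientation* $g$, and *type* $(s,g)$ in the group $\mathbb R\times O(2)$. As in [S], larger $s$ means a smaller triangle. Write $R_\phi$ for rotation by $\phi$ and $P$ for reflection in $OQ$. The daughters of a triangle of type $x$ have types $xx_1,\dots,xx_5$, where the $x_i=(\ell_i,g_i)$ are
$$x_1=x_2=(\beta,R_\theta P),\quad x_3=(\beta,R_\theta),\quad x_4=(\beta,R_{\theta+\pi}),\quad x_5=(\alpha,R_{\theta+\pi/2}P). \tag{2.1}$$
Daughter $i$ takes the fraction $w_i=e^{-2\ell_i}$ of the area, so $\sum w_i=1$.

Let $\Gamma\subset\mathbb R$ and $K\subset O(2)$ be the closed groups generated by the $\ell_i$ and by the $g_i$. If $z$ is irrational, then $\Gamma=\mathbb R$. If $z=p/q$ in lowest terms, then $\Gamma=\delta\mathbb Z$, where $\alpha=p\delta$ and $\beta=q\delta$. The group $K$ is finite if $\theta/\pi$ is rational, and is $O(2)$ otherwise.

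For $t>-\mu$, start with $e^tT$ and keep subdividing triangles of negative size until none is left. Call the resulting patch $S(t)$. Its tiles have sizes in $[0,\mu)$.

**Definition.** A *supertile* is a patch similar to some $S(t)$. A *tiling* $Til(z)$ is a tiling of the plane that is an increasing union of supertiles.

Daughters are smaller than their parents, so these are exactly the supertiles obtained in [S] by always subdividing the largest tiles. For a given supertile we may choose $t$ so that $S(t)$ has a tile of size $0$, and then $t\in\Gamma$.

**Theorem 1.** *Tilings $Til(z)$ exist for every $\theta$. In each of them the areas of the tiles are bounded above and away from zero.*

*Proof.* The descendants of $T$ in generation $n$ cover $T$, and their diameters tend to zero. So some descendant $T'$ lies in the interior of $T$. Let $h$ be the similarity taking $T'$ to $T$. The contraction $h^{-1}$ has its fixed point in $T'$, so the triangles $T\subset hT\subset h^2T\subset\cdots$ exhaust the plane. Each is a descendant of the next.

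Subdivide each of them until no negative size is left. The ancestors of $h^nT$ have negative size, so the supertile on $h^{n+1}T$ extends the one on $h^nT$. The union is a tiling. In any tiling, two tiles lie in a common supertile, so their sizes differ by less than $\mu$. ∎

We normalize every tiling so that the infimum of the sizes is $0$ and some tile has orientation $1$. By (2.1), all its types then lie in the compact set
$$X=\overline{\Gamma\cap[0,\mu)}\times K .$$

**Theorem 2.** *The number of orientations in a tiling is finite if and only if $\theta/\pi$ is rational. The number of sizes is $\max(p,q)$ if $z=p/q$ in lowest terms, and is infinite if $z$ is irrational.*

*Proof.* The upper bounds hold because the types lie in $X$. For the lower bounds, fix $N$. The tiling contains a supertile similar to $S(t)$ with $t>N\mu$. For each $0\le j\le N$, start from $e^tT$, pass $j$ times to daughter $i$, and then pass repeatedly to daughter $i'$ until a tile of $S(t)$ is reached.

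With $(i,i')=(5,1)$ the size of this tile is $j\alpha-t$ modulo $\beta$. With $(i,i')=(1,5)$ it is $j\beta-t$ modulo $\alpha$. For large $N$ this gives at least $q$ and at least $p$ sizes in the rational case. It gives $N+1$ sizes in the irrational case. With $(i,i')=(3,1)$ the orientation is $R_{j\theta}$ or $R_{j\theta}g_1$, since $g_1^2=1$. These are distinct for distinct $j$ if $\theta/\pi$ is irrational. ∎

**Theorem 3.** *Both $\theta/\pi$ and $z$ are rational if and only if $\theta=\pi/4$. In that case $z=1/3$.*

*Proof.* As in [S], we use Galois conjugation. If $z=p/q$, then $y=\sin^2\theta$ satisfies
$$4^py^q=(1-y)^p. \tag{2.2}$$
By monotonicity, this equation has only one root in $[0,1]$. If $\theta/\pi$ is rational, then $4y=2-e^{2i\theta}-e^{-2i\theta}$ is an algebraic integer whose conjugates all lie in $[0,4]$. The conjugates of $y$ also satisfy (2.2), so they all equal $y$. Thus $4y$ is $1$, $2$ or $3$. If it is $1$ or $3$, the prime $3$ occurs on just one side of (2.2). Hence $\theta=\pi/4$. For this angle $\alpha=\frac12\ln2$ and $\beta=3\alpha$. ∎

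The parameter $z$ decreases strictly and continuously from $\infty$ to $0$ as $\theta$ crosses $(0,\pi/2)$. A *periodic* tiling, meaning one invariant under two independent translations, has only finitely many types. We conclude:

**Corollary.** *A countable infinity of angles give finitely many sizes and infinitely many orientations, and a countable infinity give the reverse. For $\theta=\pi/4$ both numbers are finite, and for all remaining angles both are infinite. If $\theta\ne\pi/4$, the tilings are not periodic.*

## §3. The example with two sizes

We begin with two observations, which are also used in §5.

First, suppose $z=1/q$. Then $\Gamma=\alpha\mathbb Z$, and for $t>0$ the fifth daughter in $S(t)$ carries a congruent copy of $S(t-\alpha)$. A normalized tiling contains congruent copies of $S(t)$ for arbitrarily large $t\in\Gamma$, hence for all $t=0,\alpha,2\alpha,\dots$.

Second, read every hypotenuse and long leg starting from the vertex with angle $\theta$. The long leg of a triangle consists of the hypotenuses of daughters 1 and 2. Its hypotenuse consists of the long leg of daughter 1, the reversed long leg of daughter 4, and the hypotenuse of the fifth daughter of daughter 5. Daughters 3 and 4 share their hypotenuse $MD$, and read it in opposite directions.

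Sadun showed that the tiles slip along $MD$. We use the same line, but compute the *average* slippage, for which there is an exact formula.

**Theorem 4.** *A tiling $Til(1/2)$ contains infinitely many noncongruent pairs of adjacent tiles.*

*Proof.* Here $\beta=2\alpha$. Put $\lambda=e^\beta=2/b=1/a^2$. From $a^2+b^2=1$ we get $\lambda=(1+\sqrt{17})/2$. Thus $\lambda<4$ and $b$ is irrational.

Let $W_n$ and $Y_n$ be the words of tile edges along the hypotenuse and the long leg of $S(n\beta)$. Write $H$ and $L$ for the hypotenuse and long leg of a tile of size $0$, which have lengths $1$ and $b$. With a bar denoting reversal,
$$W_0=H,\qquad Y_0=L,\qquad W_{n+1}=Y_n\overline{Y_n}\,W_n,\qquad Y_{n+1}=W_nW_n .$$
Let $\mathbf w_n$ and $\mathbf y_n$ be the vectors $(\#H,\#L)$ of these words. Since $\mathbf w_{n+1}=\mathbf w_n+2\mathbf y_n$ and $\mathbf y_{n+1}=2\mathbf w_n$, we have $\det(\mathbf w_n,\mathbf y_n)=(-4)^n$.

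Let $\Delta_n$ be the number of pairs of letters of $W_n$ with an $L$ somewhere before an $H$, minus the number with an $H$ somewhere before an $L$. Pairs inside the palindrome $Y_n\overline{Y_n}$ cancel, so $\Delta_{n+1}=\Delta_n+2\det(\mathbf w_n,\mathbf y_n)$. Therefore
$$\Delta_n=\tfrac25\bigl(1-(-4)^n\bigr). \tag{3.1}$$

In $S((n+1)\beta)$, daughters 3 and 4 meet along a segment of length $\lambda^n$, with $W_n$ on one side and $\overline{W_n}$ on the other. For a point $r$ of this segment, let $k(r)$ be the number of complete $L$'s before $r$ on the first side, minus the number on the second. Each $L$ of $W_n$, together with its counterpart in $\overline{W_n}$, contributes to $\int k\,dr$ the length that follows it minus the length that precedes it. Pairs of $L$'s cancel, so $\int k\,dr=\Delta_n$.

Hence $|k(r)|\ge|\Delta_n|/\lambda^n$ at some point $r$ that is not a vertex, and this tends to infinity by (3.1). The two edges through $r$ begin at points whose offset is $k(r)b$ plus an integer. Since $b$ is irrational, infinitely many offsets occur. ∎

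## §4. Statistical properties of rational and irrational tilings

Let $G=\Gamma\times K$. On $\Gamma$ let $ds$ be Lebesgue measure in the irrational case, and $\delta$ times counting measure in the rational case. In both cases a half-open interval of length $\ell\in\Gamma$ has measure $\ell$. Let $dg$ be the Haar probability measure on $K$. Then $dx=ds\,dg$ is invariant under left and right multiplication in $G$. Put
$$\sigma(s)=\sum_i w_i\mathbf 1_{[0,\ell_i)}(s)=a^2\mathbf 1_{[0,\alpha)}(s)+b^2\mathbf 1_{[0,\beta)}(s),$$
and define two probability measures with support $X$:
$$d\rho=\frac{\sigma(s)\,dx}{m},\qquad d\nu=\frac{e^{2s}\sigma(s)\,dx}{Z}. \tag{4.1}$$
Here $m=\sum w_i\ell_i=a^2\alpha+b^2\beta$. The constant $Z$ is $2$ in the irrational case and $4\delta/(e^{2\delta}-1)$ in the rational case.

For a function $f$ of the type, let $\langle f,S\rangle$ be its average over the tiles of $S$, and let $\langle f,S\rangle'$ be its average weighted by area.

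**Theorem 5.** *Suppose $\theta\neq\pi/4$. Let $S_n$ be supertiles whose tiles have types in $X$, for instance supertiles in a normalized tiling, and suppose their numbers of tiles tend to infinity. Let $f$ be a bounded Borel function on $X$ that is continuous almost everywhere. Then*
$$\lim_{n\to\infty}\langle f,S_n\rangle=\int f\,d\nu,\qquad \lim_{n\to\infty}\langle f,S_n\rangle'=\int f\,d\rho . \tag{4.2}$$
*For $\theta=\pi/4$ the same holds if $f$ depends only on the size.*

**Corollary.** *As $t\to\infty$ in $\Gamma$, the number of tiles in $S(t)$ is asymptotic to $(Z/m)e^{2t}$.*

*Proof of Corollary.* That number is exactly $e^{2t}\langle e^{2s},S(t)\rangle'$. ∎

**Remark.** Theorem 5 applies to continuous functions and to characteristic functions of intervals and rectangles. The size distributions in (4.1) are those of [S, (4.5), (4.6), (5.4), (5.5)], where the $k$-th rational size is our $(k-1)\delta$. So the theorem contains Theorems 7 and 9 of [S] and the frequencies in Theorems 6 and 8. It also covers the irrational tilings with finitely many orientations, which Theorem 9 of [S] excludes.

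We first identify the group that the subdivision generates.

**Lemma 1.** *If $\theta\ne\pi/4$, then $x_1,\dots,x_5$ generate a dense subgroup of $G$.*

*Proof.* Let $G'$ be the closed subgroup they generate. If $z$ is irrational, then $x_1^2=(2\beta,1)$ and $x_5^2=(2\alpha,1)$ show that $G'\supset\mathbb R\times\{1\}$. Otherwise $\theta/\pi$ is irrational by Theorem 3. Then $x_3^{-1}x_1=(0,P)$ and $x_1^{-2}x_3^2=(0,R_{2\theta})$ show that $G'\supset\{0\}\times O(2)$. Either way $G'$ contains one factor of $G$. It therefore contains both components of each $x_i$, and so contains the other factor. ∎

When $\theta=\pi/4$ we discard orientations and take $G=\Gamma$. The conclusion of the lemma is then trivial, and the following proof applies unchanged.

*Proof of Theorem 5.* For a finite word $I=i_1\cdots i_k$ in $\{1,\dots,5\}$, possibly empty, put $x_I=x_{i_1}\cdots x_{i_k}$ and $w_I=w_{i_1}\cdots w_{i_k}$. The descendant $I$ of a triangle of type $x$ has type $xx_I$ and takes the fraction $w_I$ of its area.

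If two descendants differ in size by less than $\min(\alpha,\beta)$, neither is an ancestor of the other, so their interiors are disjoint. Cutting an interval into short pieces, we get for every $x\in G$ and every bounded interval $J$
$$\sum_{I\,:\ xx_I\text{ has size in }J}w_I\ \le\ 1+\frac{|J|}{\min(\alpha,\beta)}. \tag{4.3}$$

For $t\in\Gamma$, let $U_t$ be the measure on $G$ obtained by placing a mass $w_I$ at $(-t,1)x_I$ for every word $I$. It records the whole hierarchy below $e^tT$. The one estimate we need is the following, which is proved at the end of the section.

**Lemma 2.** *For every continuous $\varphi:G\to\mathbb R$ of compact support and every $i$,*
$$\int\bigl(\varphi(x_iy)-\varphi(y)\bigr)\,dU_t(y)\longrightarrow0\qquad(t\to\infty).$$

By (4.3), every sequence $t\to\infty$ in $\Gamma$ has a subsequence along which $U_t$ converges, against such test functions, to a locally finite measure $U$. By Lemma 2, $U$ is invariant under left multiplication by each $x_i$. The elements preserving $U$ form a closed subgroup, which is $G$ by Lemma 1. Hence $U=\kappa\,dx$ for some constant $\kappa\ge0$.

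For $t>0$, the tiles of $S(t)$ are the daughters of nonnegative size of triangles of negative size. So for continuous $f$ on $G$,
$$\langle f,S(t)\rangle'=\int\sum_i w_i\,\mathbf 1_{[-\ell_i,0)}(s)\,f(xx_i)\,dU_t(x), \tag{4.4}$$
where $s$ is the size of $x$. The integrand is bounded, has compact support, and is continuous $dx$-almost everywhere. Along our subsequence, (4.4) therefore tends to
$$\kappa\sum_iw_i\int_{0\le s<\ell_i}f\,dx=\kappa m\int f\,d\rho .$$
Taking $f=1$ gives $\kappa m=1$. The limit is thus independent of the subsequence, and
$$\langle f,S(t)\rangle'\longrightarrow\int f\,d\rho\qquad(t\to\infty\text{ in }\Gamma). \tag{4.5}$$

It remains to pass from $S(t)$ to $S_n$. Choose $t_n\in\Gamma$ so that $S_n$ is similar to $S(t_n)$ and $S(t_n)$ has a tile of size $0$. Then $t_n\to\infty$. The types in $S_n$ are those in $S(t_n)$ multiplied on the left by some $(\tau_n,\gamma_n)\in G$ with $\tau_n\ge0$.

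By (4.5), $S(t_n)$ has tiles whose sizes approach the greatest size in $X$. The types in $S_n$ also lie in $X$, so $\tau_n\to0$. Since $K$ is compact and preserves $\rho$, (4.5) now gives the second limit in (4.2) for continuous $f$. Weak convergence extends it to bounded, almost everywhere continuous $f$. The first limit follows, because
$$\langle f,S\rangle=\langle e^{2s}f,S\rangle'\big/\langle e^{2s},S\rangle' .\qquad∎$$

*Proof of Lemma 2.* Put
$$u(x)=\sum_Iw_I\,\varphi(xx_I).$$
By (4.3), $u$ is bounded. Applying (4.3) to the terms of $u(x)-u(x')$ shows that $u$, like $\varphi$, is uniformly continuous for the bi-invariant metric $|s-s'|+\|g-g'\|$. Since $(-t,1)$ is central, the integral in the lemma equals $u(xx_i)-u(x)$ at $x=(-t,1)$.

Choose $s_0$ so that $\varphi$ vanishes for $s<s_0$. On that region, sorting the words by their first letter gives $u(x)=\sum_iw_i\,u(xx_i)$. Therefore
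$$V(x):=\sum_iw_i\bigl(u(xx_i)-u(x)\bigr)^2=\sum_iw_i\bigl(u(xx_i)^2-u(x)^2\bigr). \tag{4.6}$$

Integrate (4.6) over the slab $-N\le s<s_0$. Right multiplication by $x_i$ preserves $dx$ and shifts the slab by $\ell_i$. So in the $i$-th term on the right, everything cancels except two end pieces of measure $\ell_i$. This gives
$$\int_{-N\le s<s_0}V\,dx\ \le\ \sum_iw_i\ell_i\,\sup u^2$$
for all large $N$. Thus $V\ge0$ is integrable on $\{s<s_0\}$. Being uniformly continuous, it tends to $0$ as $s\to-\infty$. So does each difference $u(xx_i)-u(x)$. ∎

## §5. The exceptional tiling $Til(1/3)$

Only $\theta=\pi/4$ escapes the nonperiodicity argument of §2. Like Sadun, we settle this case by counting tiles along a hypotenuse.

**Theorem 6.** *No tiling $Til(1/3)$ is periodic.*

*Proof.* Here $e^{2\alpha}=2$ and $\beta=3\alpha$. For $n\ge-1$, let $W_n$ list the tiles with an edge on the hypotenuse of $S(2n\alpha)$, recording the size of each tile and the length of that edge. The total length is $2^n$. By the observations in §3, $W_n$ occurs in the tiling for every $n\ge0$ and is a final segment of $W_{n+1}$, and
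$$W_n=W_{n-3}W_{n-3}\overline{W_{n-3}}\;\overline{W_{n-3}}\,W_{n-1}\qquad(n\ge2).$$
So the number $c_n$ of tiles of size $0$ in $W_n$ satisfies $c_n=c_{n-1}+4c_{n-3}$, with $c_{-1}=0$ and $c_0=1$.

Suppose the tiling is periodic, with $N$ tiles modulo its lattice. Among any $N+1$ consecutive tiles of $W_n$, two differ by a lattice vector. This vector is parallel to the hypotenuse, since a triangle has at most one edge in a given direction, and it shifts the row by at most $N$ places. Hence every $W_n$ has period $N!$.

The $W_n$ with $n\ge0$ are then final segments of a single periodic word, so $e_n=c_n-2^nd$ is bounded for some constant $d$. But $4e_{n-3}=e_n-e_{n-1}$ for $n\ge2$. Therefore $4\sup|e_n|\le2\sup|e_n|$, and $e_n=0$ for all $n\ge-1$. This contradicts $c_{-1}=0$ and $c_0=1$. ∎

## §6. Conclusions

We have recovered the following results of [S].

1. Every right triangle generates tilings with tiles of bounded size, and all these tilings are nonperiodic.
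2. The sizes are finite in number exactly when $z$ is rational, and the orientations exactly when $\theta/\pi$ is rational. Both happen only at $\theta=\pi/4$.
3. For every other angle, size and orientation are asymptotically independent. The orientation is uniform on $K$, and the size is distributed according to (4.1). The rational and irrational cases differ only in the meaning of $ds$.
4. The tiles of $Til(1/2)$ meet in infinitely many ways.
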